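\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ml}{\mathrm{ml}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}

\title{A short proof of the quasipolynomial inverse theorem\\ for the $\U^k(\F_p^n)$ norm}
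\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Mili\'cevi\'c: the quasipolynomial inverse theorem for the $\U^k(\F_p^n)$ norm when $p\ge k$, and the quasipolynomial structure theorem for Freiman multihomomorphisms in every characteristic. The only substantial result that we quote is the structure theorem for approximate homomorphisms of one variable. The main step is an elementary proof that a map into multilinear forms which is additive up to analytic rank $r$ is within analytic rank $r^{O(1)}$ of a linear map. We need no multilinear varieties, no extension theory, no regularity lemma and no comparison of partition rank with analytic rank.
\end{abstract}

\section{Introduction}

This paper concerns the following norms, which are due to Gowers.

\begin{defin}
For a function $f:G\to\mathbb{C}$ on a finite abelian group and $a\in G$, put $\partial_af(x)=f(x+a)\overline{f(x)}$. The \emph{uniformity norm} $\|f\|_{\U^k}$ is given by
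\[\|f\|_{\U^k}^{2^k}=\E_{x,a_1,\dots,a_k\in G}\partial_{a_1}\cdots\partial_{a_k}f(x).\]
\end{defin}

Let $p$ be a prime, $\omega=e^{2\pi i/p}$ and $\D=\{z\in\mathbb{C}:|z|\le1\}$. All vector spaces are finite-dimensional over $\F_p$, and implied constants depend only on $p$ and $k$. Our purpose is to give a new proof of the following result.

\begin{theorem}[Mili\'cevi\'c~\cite{MilUk}]\label{inverse}
Suppose that $p\ge k$ and that $f:\F_p^n\to\D$ satisfies $\|f\|_{\U^k}\ge c>0$. Then some polynomial $g:\F_p^n\to\F_p$ of degree at most $k-1$ satisfies
\[\Big|\E_{x}f(x)\omega^{g(x)}\Big|\ge\exp(-\log^{O(1)}(2c^{-1})).\]
\end{theorem}

As in~\cite{GM,MilUk}, it is derived from a statement about maps of several variables. An \emph{additive quadruple} is a solution of $x_1+x_2=x_3+x_4$, and a map $\phi$ \emph{respects} it if $\phi(x_1)+\phi(x_2)=\phi(x_3)+\phi(x_4)$.

\begin{defin}
Let $G_1,\dots,G_k,H$ be vector spaces and let $A\subseteq G_1\times\dots\times G_k$. A map $\phi:A\to H$ is a \emph{Freiman multihomomorphism} if every map of one variable obtained from $\phi$ by fixing the other $k-1$ variables respects all additive quadruples in its domain.
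\end{defin}

The obvious examples are restrictions of \emph{multiaffine} maps, that is, of maps on the whole product which are affine in each variable.

\begin{theorem}[Mili\'cevi\'c~\cite{MilUk}]\label{multihom}
Let $p$ be any prime, let $A\subseteq G_1\times\dots\times G_k$ have density $c>0$, and let $\phi:A\to H$ be a Freiman multihomomorphism. Then some multiaffine map $G_1\times\dots\times G_k\to H$ agrees with $\phi$ on at least $\exp(-\log^{O(1)}(2c^{-1}))|G_1|\cdots|G_k|$ points of $A$.
\end{theorem}

We prove both theorems in full, starting from the one-variable Theorem~\ref{pfr} below.

\subsection{History of the problem}

\noindent\textbf{Previous results.} The uniformity norms come from Gowers's proof of Szemer\'edi's theorem~\cite{Gow4,Gowk}. The $\U^3$ inverse theorem is due to Green and Tao~\cite{GT} and to Samorodnitsky~\cite{Sam}. Theorem~\ref{inverse} without a bound was proved by Bergelson, Tao and Ziegler~\cite{BTZ,TZ}.

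\medskip\noindent\textbf{Quantitative inverse theorems.} For $\U^3$, the work of Sanders~\cite{San} gives quasipolynomial bounds, and that of Gowers, Green, Manners and Tao~\cite{GGMT1,GGMT2} gives polynomial bounds. Gowers and Mili\'cevi\'c obtained bounds of iterated exponential type, first for $\U^4$~\cite{GM4} and then for all $k\le p$~\cite{GM}. Mili\'cevi\'c made these quasipolynomial in~\cite{Mil4} and~\cite{MilUk}, respectively. For $\U^4$, Peluse~\cite{Pel} has found a shorter proof with an exponential bound, and Green and Peluse~\cite{GP} have proved a polynomial bound. They also report a similar result for $p\ge5$ by Albinhassan, Kelbel, Mercuri and Michalewski. For general $k$, we know of no proof of Theorem~\ref{inverse} or Theorem~\ref{multihom} other than that of~\cite{MilUk}.

\subsection{The new proof}

The \emph{analytic rank}~\cite{GW} of a multilinear form $T$ is $\ar T=-\log_p\bias T$, where $\bias T=\E\omega^{T}$. The \emph{defect} of a map $f$ between vector spaces is
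\[\delta f(x,y)=f(x+y)-f(x)-f(y).\]
Our main contribution is an elementary proof of the following statement.

\begin{theorem}[Stability]\label{stability}
Let $\M$ be the space of multilinear forms on $G_1\times\dots\times G_k$, let $G$ be a vector space and let $r\ge2$. Suppose that $f:G\to\M$ satisfies $\ar\delta f(x,y)\le r$ for all $x,y\in G$. Then there is a linear map $L:G\to\M$ with $\ar(f(x)-L(x))\le r^{O(1)}$ for all $x\in G$.
\end{theorem}

For $k=2$ this is a statement about ranks of matrices. Kazhdan and Ziegler~\cite{KZ} deduced a version of that case from the $\U^4$ inverse theorem, while~\cite{Mil4} and~\cite{GP} argue in the opposite direction, the latter obtaining the bound $O(r)$.

We keep the outer frame of~\cite{MilUk}: induction on the number of variables produces an approximately additive family of multilinear maps, and the task is to make it additive. In~\cite{MilUk} this is done by restricting the maps to multilinear varieties, making the varieties depend linearly on the index, and then gluing and extending the restricted maps. That requires an abstract Balog--Szemer\'edi--Gowers theorem, a robust Bogolyubov--Ruzsa theorem, bounds for partition rank, a multilinear Bogolyubov argument and a substantial extension theory. Here the multilinear maps remain globally defined throughout, and none of these ingredients is needed. We make no attempt to optimize exponents, and we do not recover the polynomial bound of~\cite{GP}.

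\subsection{Main tools}

\noindent\textbf{Sampling.} Among $t+1$ independent, identically distributed subspaces of a $d$-dimensional space, the first lies in the sum of the others with probability at least $1-d/(t+1)$. This is a familiar exchangeability argument (compare~\cite{GaW}). It allows us to remove the dependence of a subspace on a variable, by summing over a few fixed values of that variable. Green and Peluse also attach subspaces to points and split the defect accordingly~\cite[Problem~4.2]{GP}. They control intersections of random subspaces by~\cite[Proposition~1.3]{GP}, which rests on the entropic Freiman--Ruzsa theorem. Sampling loses more in dimension, but it succeeds with probability close to $1$.

\medskip\noindent\textbf{Rounding.} Vectors that are close to a low-dimensional subspace can be moved into it in a way that preserves all short linear relations exactly. Thanks to this, our argument for matrices also works for multilinear maps whose values are known only up to small errors.

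\medskip\noindent\textbf{Slices.} We pass from matrices to forms of any order by controlling the analytic rank of the slices of the defect, for larger and larger sets of fixed variables. Inductions over families of sets of variables are common in the study of tensor ranks; see~\cite{Jan,MilRank,Kar,MilUk}. The idea of obtaining subspaces by evaluating the given forms on a random grid is taken from the second phase of~\cite{MilUk}.

\medskip\noindent\textbf{Paper organization.} Section~\ref{overview} outlines the argument and Section~\ref{prelim} collects standard facts. Section~\ref{linalg} develops the tools above. Sections~\ref{phase1} and~\ref{phase2} contain the two phases of the proof, and Section~\ref{final} deduces Theorems~\ref{multihom} and~\ref{inverse}.

\section{Proof overview}\label{overview}

Consider a Freiman multihomomorphism with one distinguished variable $x\in G$. The inductive hypothesis provides a multilinear form $\phi(x)$ for many $x$, and many additive quadruples are respected by $\phi$ up to small analytic rank.

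\medskip\noindent\textbf{Phase 1.} We replace $\phi$ by a map $f$ on all of $G$ whose defect always has small analytic rank. This uses Theorem~\ref{pfr} and one round of dependent random choice. Since we can afford sums with logarithmically many terms, an easy density increment takes the place of the Bogolyubov--Ruzsa theorem.

\medskip\noindent\textbf{Phase 2.} We prove Theorem~\ref{stability}. Suppose first that each $f(x)$ is a matrix. There are four steps, in which all subspaces have small dimension and $f$ is changed only by matrices of small rank.
\begin{description}
\item[Step 2.1.] \emph{Three subspaces.} Let $B(x)$ be spanned by the images under $f(x)$ of a few fixed random vectors. The image of $\delta f(x,y)$ usually lies in $B(x)+B(y)+B(x+y)$.
\item[Step 2.2.] \emph{Two subspaces.} Fix a random $a$, and subtract from $f(w)$ the $B(w)$-part of $\delta f(a,w-a)$. By sampling, the image of the new defect usually lies in a sum $B_1(x)+B_1(y)$.
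\item[Step 2.3.] \emph{A common subspace.} Fix a random $w$, and add to $f(x)$ the $B_1(x)$-part of $\delta f(x,w-x)$. Write $w=x+y+z$. The image of the new defect at $(x,y)$ usually lies in each of three subspaces, which depend only on $(x,y)$, $(y,z)$ and $(x,z)$, respectively. By sampling, it usually lies in a fixed subspace $C$.
\item[Step 2.4.] \emph{No subspace.} We correct the exceptional pairs and remove $C$.
\end{description}
For forms of higher order, we choose a set $I$ of variables and regard a form as the map that sends values of these variables to the corresponding slice. The four steps, carried out up to errors of small analytic rank, make all these slices of the defect small. We do this for each non-empty $I\subseteq\{1,\dots,k-1\}$ in order of size. The last slices are linear forms, and a linear form of finite analytic rank is zero.

\medskip\noindent\textbf{Final step.} After subtracting the map provided by Phase 2, we are left with functions of fewer variables, to which the inductive hypothesis applies.

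\section{Preliminaries}\label{prelim}

We write $[k]=\{1,\dots,k\}$, $G_I=\prod_{i\in I}G_i$ and $y_I=(y_i)_{i\in I}$. If $T$ is a form on $G_{[k]}$ and $v\in G_I$, the \emph{slice} $T_v$ is the form on $G_{[k]\setminus I}$ obtained by fixing $v$. Random elements are uniform and independent unless we say otherwise. The parameter $r$ is always at least $2$, so $r^{O(1)}$ absorbs constant factors. As usual, $\log^{O(1)}(2c^{-1})$ stands for a quantity at most $O(1)(\log(2c^{-1}))^{O(1)}$.

A \emph{seminorm} on a vector space $W$ is a function $|\cdot|:W\to[0,\infty]$ such that $|0|=0$, $|w+w'|\le|w|+|w'|$, and $|\lambda w|\le|w|$ for all $\lambda\in\F_p$.

\subsection{Additive combinatorics}

The result that we quote is the following standard consequence of the Balog--Szemer\'edi--Gowers theorem~\cite{Gow4} and the polynomial Freiman--Ruzsa theorem~\cite{GGMT1,GGMT2}. It is an input to~\cite{MilUk} as well.

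\begin{theorem}[Approximate homomorphisms]\label{pfr}
Let $G,H$ be vector spaces and $X\subseteq G$. If $\phi:X\to H$ respects at least $c|G|^3$ additive quadruples in $X$, then $\phi$ agrees with an affine map $G\to H$ on at least $(c/2)^{O(1)}|G|$ points of $X$.
\end{theorem}

The \emph{box norm} of $F:G_{[m]}\to\mathbb{C}$ is defined by $\|F\|_\square^{2^m}=\E_{y,z}\prod_{J\subseteq[m]}\mathcal{C}^{m-|J|}F(y_J,z_{J^c})$, where $\mathcal{C}$ is complex conjugation. A function $b$ on $G_{[m]}$ has \emph{lower order} if it is a product of $\D$-valued functions, each of which ignores at least one variable. For such $b$, applying the Cauchy--Schwarz inequality once in each variable gives
\begin{equation}\label{gcs}
|\E Fb|\le\|F\|_\square.
\end{equation}

Next is the self-correction argument of Blum, Luby and Rubinfeld~\cite{BLR}.

\begin{lemma}\label{blr}
Let $W$ have a seminorm. Suppose that $f:G\to W$ satisfies $|\delta f(x,y)|\le s$ for all but a proportion $\eta<1/6$ of the pairs $(x,y)$. Then there are $z_x\in G$ such that $g(x)=f(x+z_x)-f(z_x)$ satisfies $|\delta g(x,y)|\le6s$ for all $x,y$, and $|g(x)-f(x)|\le3s$ for all but a proportion $3\eta$ of $x$.
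\end{lemma}

\begin{proof}
Put $\Delta_x(z)=f(x+z)-f(z)$. We have $\Delta_x(z)-\Delta_x(z')=\delta f(x+z',z)-\delta f(x+z,z')$. So for every $x$ we can choose $z'=z_x$ such that $|\Delta_x(z)-g(x)|\le2s$ for all but a proportion $2\eta$ of $z$. Given $x,y$, some $z$ makes this estimate valid for all three terms of the identity $\Delta_{x+y}(z)=\Delta_x(y+z)+\Delta_y(z)$, which proves the first claim. The second follows from $\Delta_x(z)-f(x)=\delta f(x,z)$.
\end{proof}

The following weak Bogolyubov lemma comes from the usual density increment argument. For $\bx\in G^{2t}$, put $\sigma(\bx)=\sum_{i=1}^{2t}(-1)^ix_i$.

\begin{lemma}\label{spread}
Let $S_0\subseteq G$ have density at least $p^{-r}$. There are a subspace $U\le G$ and a set $S\subseteq S_0$, contained in a coset of $U$, such that $|S|\ge p^{-O(r)}|G|$ and the following holds. For every integer $t\ge pr$, each $u\in U$ equals $\sigma(\bx)$ for at least $|S|^{2t}/(2|U|)$ tuples $\bx\in S^{2t}$.
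\end{lemma}

\begin{proof}
Choose a coset $a+U$ maximizing $(2/3)^{\codim U}|S_0\cap(a+U)|/|U|$, and let $S=S_0\cap(a+U)$. Comparison with $U=G$ gives $|S|\ge p^{-r}|U|$ and $\codim U=O(r)$. For $\xi\in U^*$, put $\mu(\xi)=\E_{x\in S}\omega^{\xi(x-a)}$. If $\xi\ne0$, then by maximality each probability $q_j=\PP_{x\in S}(\xi(x-a)=j)$ is at most $\frac3{2p}$. Hence $|\mu(\xi)|=|\sum_j(\frac3{2p}-q_j)\omega^j|\le\frac12$. Also $\sum_\xi|\mu(\xi)|^2=|U|/|S|\le p^r$. Therefore
\[|U|\,\PP(\sigma(\bx)=u)=\sum_\xi|\mu(\xi)|^{2t}\omega^{-\xi(u)}\ge1-4^{1-t}p^r\ge\tfrac12.\qedhere\]
\end{proof}

\subsection{Multilinear algebra}

The \emph{multilinear part} $\psi^{\ml}$ of a multiaffine map $\psi:G_{[m]}\to H$ is obtained by taking the linear part in each variable in turn. It is unchanged when the argument of $\psi$ is translated, and
\begin{equation}\label{corners}
\psi^{\ml}(y-z)=\sum_{J\subseteq[m]}(-1)^{m-|J|}\psi(y_J,z_{J^c}).
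\end{equation}
In particular, $\|\omega^\psi\|_\square^{2^m}=\bias\psi^{\ml}$ when $H=\F_p$. If $T$ is a multilinear form on $G_{[m]}$, averaging over the last variable gives
\begin{equation}\label{biaszero}
\bias T=\PP_{y\in G_{[m-1]}}(T_y=0).
\end{equation}
Thus a non-zero linear form has infinite analytic rank. The next facts are due to Lovett~\cite{Lov}; we include the short proofs.

\begin{lemma}\label{lovett}
\begin{enumerate}
\item[(i)] If $\psi:G_{[m]}\to H$ is multiaffine, then $\PP(\psi=0)\le\PP(\psi^{\ml}=0)$.
\item[(ii)] Analytic rank is a seminorm on the space of multilinear forms on $G_{[m]}$.
\item[(iii)] If $\beta$ and $\gamma$ are multilinear forms in complementary non-empty sets of variables, then $\ar(\beta\gamma)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The zero set of an affine map is empty or a coset of the kernel of its linear part. Apply this in each variable in turn.

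(ii) Only subadditivity is not immediate from~\eqref{biaszero}. Applying (i) to the maps $y\mapsto(S_y,T_{y+b})$, we get
\[\bias S\cdot\bias T=\E_b\PP_y(S_y=T_{y+b}=0)\le\PP_y(S_y=T_y=0)\le\bias(S+T).\]

(iii) We may assume that $\gamma$ involves the last variable. Then $\bias(\beta\gamma)\ge\PP(\beta=0)\ge1/p$ by~\eqref{biaszero}.
\end{proof}

\section{Linear algebra up to small errors}\label{linalg}

In this section, $W$ is any vector space with a seminorm $|\cdot|$. For a subspace $E\le W$, put
\[N_s(E)=\{w\in W:|w-e|\le s\text{ for some }e\in E\}.\]
Fix a non-empty set $I\subseteq[k-1]$. Let $\T$ be the space of multilinear maps $G_I\to W$, and let $\T(E)$ consist of those with values in $E$. The \emph{width} of $T\in\T$ is the dimension of the span of its values. We write
\[T\prec_sE\quad\text{if}\quad T(v)\in N_s(E)\text{ for every }v\in G_I.\]
If $T\prec_sE$ and $T'\prec_{s'}E'$, then $T\pm T'\prec_{s+s'}E+E'$. From now on, $\eps=1/1000$.

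\subsection{Sampling}

\begin{lemma}[Sampling]\label{sampling}
Let $E\le W$ have dimension at most $d$, and let $F_0,F_1,\dots,F_t$ be independent random subspaces of $W$ with an arbitrary common distribution. With probability at least $1-d/(t+1)$,
\[N_s(E)\cap N_s(F_0)\subseteq N_{(2d+1)s}(F_1+\dots+F_t).\]
\end{lemma}

\begin{proof}
Put $K_j=E\cap N_{2s}(F_j)$. Some $d$ or fewer vectors of $K_0\cup\dots\cup K_t$ span this union. Hence there are at most $d$ indices $j$ for which $K_j$ is not in the span of the other $K_i$. By symmetry, $K_0\subseteq\spn(K_1\cup\dots\cup K_t)$ with probability at least $1-d/(t+1)$.

Suppose that this happens, and let $w\in N_s(E)\cap N_s(F_0)$. Take $e\in E$ with $|w-e|\le s$. Then $e\in K_0$, so $e$ is a linear combination of at most $d$ vectors of $K_1\cup\dots\cup K_t$. Thus $e\in N_{2ds}(F_1+\dots+F_t)$.
\end{proof}

\subsection{Rounding}

\begin{lemma}[Rounding]\label{rounding}
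Let $E\le W$ have dimension at most $d$, and put $m=\max(4,p)$. There is a map $\pi:N_s(E)\to E$ such that $|w-\pi(w)|\le(md+1)s$ for all $w$, and such that every relation $\sum_i\lambda_iw_i=0$ with at most $m$ terms $w_i\in N_s(E)$ implies $\sum_i\lambda_i\pi(w_i)=0$. In particular, $\pi\circ T\in\T(E)$ whenever $T\prec_sE$.
\end{lemma}

\begin{proof}
Let $E_0$ be the span of $\{e\in E:|e|\le ms\}$. Choosing a basis from this set, we see that $|e|\le mds$ on $E_0$. Write $E=E_0\oplus E_1$. For $w\in N_s(E)$, choose $e(w)\in E$ with $|w-e(w)|\le s$, and let $\pi(w)$ be the $E_1$-component of $e(w)$. The bound on $|w-\pi(w)|$ follows. If $\sum_i\lambda_iw_i=0$, then $|\sum_i\lambda_ie(w_i)|\le ms$. This vector therefore lies in $E_0$, and its $E_1$-component is zero. The last claim holds because multilinearity over $\F_p$ is expressed by relations with three terms.
\end{proof}

\begin{corollary}\label{split}
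If $T\prec_sE+F$ and $\dim(E+F)\le d$, then there is $P\in\T(E)$ with $T-P\prec_{(md+1)s}F$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{rounding} to $E+F$, and decompose $\pi\circ T$ using $\T(E+F)=\T(E)+\T(F)$.
\end{proof}

\subsection{Evaluating on a grid}

The following condition plays the role of having low rank.

\begin{defin}
A map $T\in\T$ is \emph{$r$-thin} if $\PP_{v\in G_i}(|T(u,v)|\le r)\ge p^{-r}$ for every $i\in I$ and every $u\in G_{I\setminus\{i\}}$.
\end{defin}

\begin{lemma}\label{grid}
Let $T$ be a random $r$-thin map with an arbitrary distribution. There are $s\le r^{O(1)}$ and a fixed set $V\subseteq G_I$ of size at most $r^{O(1)}$ such that $T\prec_s\spn T(V)$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Take an integer $t=O(r)$ with $k(t+1)^kp^{r-t}\le2^{-k}\eps$. Choose random $v_{i,0},\dots,v_{i,t}\in G_i$ for each $i\in I$. For $\bj\in\{0,\dots,t\}^I$, put $v_\bj=(v_{i,j_i})_{i\in I}$, and let $V=\{v_\bj:\bj\in[t]^I\}$.

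Fix $i$ and $\bj$ with $j_i=0$, and condition on $T$ and on $u=(v_\bj)_{I\setminus\{i\}}$. The $p^t$ points $v_{i,0}+\sum_{l=1}^t\lambda_lv_{i,l}$, $\lambda\in\F_p^t$, are uniform and pairwise independent. By Chebyshev's inequality, with probability at least $1-p^{r-t}$ one of them lies in $\{v:|T(u,v)|\le r\}$. In that case $T(v_\bj)$ is within $r$ of the span of the $t$ values obtained from it by changing $j_i$ to $1,\dots,t$.

With probability at least $1-2^{-k}\eps$ this happens for all $i$ and $\bj$. Induction on the number $q$ of zero entries of $\bj$ then gives $T(v_\bj)\in N_{r(t+1)^q}(\spn T(V))$. Put $s_0=r(t+1)^k$. The point $v_{(0,\dots,0)}$ is uniform and independent of $T$ and $V$, so we can fix $V$ such that
\[\PP_{T,v}\big(T(v)\notin N_{s_0}(\spn T(V))\big)\le2^{-k}\eps.\]
By Markov's inequality, with probability at least $1-\eps$ the map $T$ has at most a proportion $2^{-k}$ of such exceptional points $v$. Fix such a $T$ and any $v\in G_I$. For a random $z\in G_I$, identity~\eqref{corners} with $y=v+z$ expresses $T(v)$ as a signed sum of values of $T$ at $2^{|I|}<2^k$ points, each of them uniform. For some $z$ none of these points is exceptional. So we may take $s=2^ks_0$.
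\end{proof}

\section{Obtaining a map with uniformly small defect}\label{phase1}

This section is Phase 1. Let $\M$ be the space of multilinear forms on $G_{[k]}$, where $k\ge2$.

\begin{proposition}\label{completion}
Let $X\subseteq G$ and $\phi:X\to\M$. Suppose that $\ar(\phi(x_1)+\phi(x_2)-\phi(x_3)-\phi(x_4))\le r$ for at least $p^{-r}|G|^3$ additive quadruples in $X$. Then there are $g:G\to\M$ and $\gamma\in\M$ such that $\ar\delta g(x,y)=O(r^2)$ for all $x,y\in G$, and $\ar(\phi(x)-g(x)-\gamma)=O(r^2)$ for at least $p^{-O(r)}|G|$ elements $x\in X$.
\end{proposition}

\begin{proof}
By~\eqref{biaszero} and averaging, there is a set $Y\subseteq G_{[k-1]}$ of density at least $p^{-2r}/2$ such that, for each $y\in Y$, the map $x\mapsto\phi(x)_y$ respects at least $p^{-2r}|G|^3/2$ additive quadruples. By Theorem~\ref{pfr}, this map agrees with an affine map on a subset of $X$ of size at least $p^{-O(r)}|G|$. Apply Lemma~\ref{spread} to that subset, obtaining $S_y$ and $U_y$. Fix one integer $t=O(r)$ for which the lemma's conclusion holds for all $y\in Y$.

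\medskip\noindent\textbf{Dependent random choice.} For $\bx\in X^{2t}$, put $\Phi(\bx)=\sum_i(-1)^i\phi(x_i)$. Let $s$ be a parameter. Call a triple $(\bx,\bx',\bx'')$ of such tuples \emph{bad} if
\[\sigma(\bx'')=\sigma(\bx)+\sigma(\bx')\quad\text{and}\quad\ar\big(\Phi(\bx'')-\Phi(\bx)-\Phi(\bx')\big)>s.\]
There are at most $|G|^{6t-1}$ bad triples. If all entries of a bad triple lie in $S_y$, then the slice at $y$ of the displayed form is zero. By~\eqref{biaszero}, this happens for at most a proportion $p^{-s}$ of $y\in G_{[k-1]}$. So for some $y\in Y$, at most $2p^{2r-s}|G|^{6t-1}$ bad triples have all entries in $S_y$. Fix this $y$, and put $S=S_y$ and $U=U_y$. If $|U|<1/\eps$, then $|G|\le p^{O(r)}$, and we may take $g=0$ and let $\gamma$ be any value of $\phi$. Assume therefore that $|U|\ge1/\eps$.

A \emph{representation} of $u\in U$ is a tuple $\bx\in S^{2t}$ with $\sigma(\bx)=u$. Choose random $u,v\in U$, and then random representations $\bx,\bx',\bx''$ of $u,v,u+v$. Any given triple occurs with probability at most
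\[|U|^{-2}\big(2|U||S|^{-2t}\big)^3\le p^{O(r^2)}|G|^{1-6t}.\]
The implied constant does not depend on $s$. So for a suitable $s=O(r^2)$, the chosen triple is bad with probability at most $\eps$.

\medskip\noindent\textbf{Defining $g$.} Independently of all this, choose a random representation $\bx_w$ of every $w\in U$, and put $\psi(w)=\Phi(\bx_w)$. The elements $u,v,u+v$ are distinct with probability at least $1-3\eps$. When they are distinct, both $(\bx_u,\bx_v,\bx_{u+v})$ and $(\bx_u,\bx_v,\bx'')$ have the same conditional distribution as $(\bx,\bx',\bx'')$. Hence we can fix the $\bx_w$ so that each of the inequalities
\[\ar\delta\psi(u,v)\le s,\qquad\ar\big(\Phi(\bx'')-\psi(u)-\psi(v)\big)\le s\]
fails with probability at most $8\eps$. By Lemma~\ref{blr}, there is $g:U\to\M$ with $\ar\delta g\le6s$ everywhere and $\ar(g-\psi)\le3s$ outside a proportion $24\eps$ of $U$. Extend $g$ to $G$ by composing it with a linear projection onto $U$.

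With probability at least $1-56\eps\ge1/2$, we now have $\ar(\Phi(\bx'')-g(\sigma(\bx'')))\le13s$. Since $\bx''$ takes each value with probability at most $2|S|^{-2t}$, this inequality holds for at least a quarter of the tuples in $S^{2t}$. Fixing all entries but the last, we find $b\in G$ and $\gamma'\in\M$ such that $\ar(\phi(x)+\gamma'-g(x+b))\le13s$ for at least $|S|/4$ elements $x\in S$. For these $x$ we have $\ar(\phi(x)-g(x)-\gamma)\le19s$, where $\gamma=g(b)-\gamma'$.
\end{proof}

\section{Removing the defect}\label{phase2}

This section is Phase 2. We return to the setting of Section~\ref{linalg}. Theorem~\ref{stability} will follow by iterating the next proposition.

\begin{proposition}\label{onestep}
Suppose that $f:G\to\T$ and that $\delta f(x,y)$ is $r$-thin for all $x,y\in G$. Then there is $h:G\to\T$ such that
\begin{enumerate}
\item[(i)] $|\delta h(x,y)(v)|\le r^{O(1)}$ for all $x,y\in G$ and $v\in G_I$;
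\item[(ii)] each $h(x)-f(x)$ is the sum of a value of $\delta f$ and a map of width at most $r^{O(1)}$.
\end{enumerate}
\end{proposition}

The proof occupies the next four subsections. A number is called \emph{small} if it is at most $r^{O(1)}$, and a subspace is small if its dimension is small. We write $T\prec E$ if $T\prec_sE$ for a small $s$. These bounds are always uniform in the elements of $G$ involved, and they are increased only a bounded number of times.

\subsection{Three subspaces}

Apply Lemma~\ref{grid} to $\delta f(x,y)$ with $x,y$ random, and let $V$ be the resulting set. Define the small subspaces
\[B(x)=\spn\{f(x)(v):v\in V\},\qquad S(x,y)=B(x)+B(y)+B(x+y).\]
The values of $\delta f(x,y)$ on $V$ lie in $S(x,y)$. Hence, for all but a proportion $\eps$ of pairs,
\begin{equation}\label{three}
\delta f(x,y)\prec S(x,y).
\end{equation}

\subsection{Two subspaces}

We shall find small subspaces $B_1(x)$ and a map $f_1:G\to\T$, with each $f_1(x)-f(x)$ of small width, such that for all but a proportion $5\eps$ of pairs,
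\begin{equation}\label{two}
\delta f_1(x,y)\prec B_1(x)+B_1(y).
\end{equation}

Let $a,w\in G$. If the pair $(a,w-a)$ satisfies~\eqref{three}, Corollary~\ref{split} gives $P_a(w)\in\T(B(w))$ with
\[\delta f(a,w-a)-P_a(w)\prec B(a)+B(w-a).\]
Otherwise put $P_a(w)=0$.

Choose random $x,y,z\in G$, and put $a=x+z$ and $D=\delta(f-P_a)(x,y)$. With probability at least $1-4\eps$, the pairs $(x,y)$, $(x,z)$, $(y-z,z)$ and $(x+z,y-z)$ all satisfy~\eqref{three}. Expanding the defects verifies the identities
\begin{align*}
D&=\delta f(x,y)-P_a(x+y)+P_a(x)+P_a(y)\\
&=\big[\delta f(x+z,y-z)-P_a(x+y)\big]+\delta f(x,z)-\delta f(y-z,z)+P_a(x)+P_a(y).
\end{align*}
On the event above they give, respectively,
\[D\prec S(x,y)\qquad\text{and}\qquad D\prec S(x,z)+S(y-z,z).\]

Choose further random $z_1,\dots,z_t\in G$, put $z_0=z$, and condition on $x,y$. Apply Lemma~\ref{sampling} with $E=S(x,y)$ and $F_j=S(x,z_j)+S(y-z_j,z_j)$. A small $t$ suffices to make its failure probability at most $\eps$. Put
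\[B_1(u)=\sum_{j=1}^t\big(S(u,z_j)+S(u-z_j,z_j)\big).\]
Then $D\prec B_1(x)+B_1(y)$ with total probability at least $1-5\eps$. The pair $(x,y)$ is independent of $(a,z_1,\dots,z_t)$. We can therefore fix $a,z_1,\dots,z_t$ so that $f_1=f-P_a$ is as required.

\subsection{A common subspace}

Next we find a small subspace $C$ and a map $f_2:G\to\T$, with each $f_2(x)-f_1(x)$ of small width, such that for all but a proportion $33\eps$ of pairs,
\begin{equation}\label{one}
\delta f_2(x,y)\prec C.
\end{equation}

Let $w,x\in G$. If the pair $(x,w-x)$ satisfies~\eqref{two}, Corollary~\ref{split} gives $Q_w(x)\in\T(B_1(x))$ with
\[R_w(x):=\delta f_1(x,w-x)-Q_w(x)\prec B_1(w-x).\]
Otherwise put $Q_w(x)=0$. Write $S_1(x,y)=B_1(x)+B_1(y)+B_1(x+y)$.

Choose new random $x,y,z\in G$, and put $w=x+y+z$ and $D=\delta(f_1+Q_w)(x,y)$. With probability at least $1-30\eps$, the six pairs
\[(x,y),\quad(y,z),\quad(x,z),\quad(x,y+z),\quad(y,x+z),\quad(x+y,z)\]
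all satisfy~\eqref{two}. On this event, using $(f_1+Q_w)(u)=f_1(w)-f_1(w-u)-R_w(u)$ for $u\in\{x,y,x+y\}$, we obtain
\begin{alignat*}{2}
D&=\delta f_1(x,y)+Q_w(x+y)-Q_w(x)-Q_w(y)&&\prec S_1(x,y),\\
D&=\delta f_1(y,z)+R_w(x)-R_w(x+y)-Q_w(y)&&\prec S_1(y,z),\\
D&=\delta f_1(x,z)+R_w(y)-R_w(x+y)-Q_w(x)&&\prec S_1(x,z).
\end{alignat*}

We apply Lemma~\ref{sampling} three times, each time with a small number of samples and failure probability at most $\eps$. First choose new random $z_1,\dots,z_t$ and put $K(u)=\sum_{j=1}^tS_1(u,z_j)$. Condition on $x,y$, and take $E=S_1(x,y)$. With $F_0=S_1(y,z)$ the lemma gives $D\prec K(y)$, and with $F_0=S_1(x,z)$ it gives $D\prec K(x)$. Then choose random $y_1,\dots,y_{t'}$ and put $C=\sum_{j=1}^{t'}K(y_j)$. Conditioning instead on $x,z_1,\dots,z_t$, and taking $E=K(x)$ and $F_0=K(y)$, we get $D\prec C$.

The three sampling events concern only the subspaces, so we may combine them with the event above by a union bound. Thus $D\prec C$ with total probability at least $1-33\eps$. The pair $(x,y)$ is independent of $(w,z_1,\dots,z_t,y_1,\dots,y_{t'})$. Fixing the latter suitably determines $C$, and $f_2=f_1+Q_w$ is as required.

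\subsection{Removing the common subspace}

Apply Lemma~\ref{blr} to $f_2$, using~\eqref{one} and the seminorm $T\mapsto\max_{v}\min_{e\in C}|T(v)-e|$ on $\T$. We obtain a map $g(x)=f_2(x+z_x)-f_2(z_x)$ and a small $s$ such that $\delta g(x,y)\prec_sC$ for \emph{all} $x,y$. Note that $g(0)=0$, and that $g(x)-f(x)$ differs from $\delta f(x,z_x)$ by a map of small width.

Let $\pi:N_s(C)\to C$ be given by Lemma~\ref{rounding}, and put $\kappa(x,y)=\pi\circ\delta g(x,y)\in\T(C)$. The identities
\begin{gather*}
\kappa(x,0)=0,\qquad\kappa(x,y)=\kappa(y,x),\qquad\sum_{j=1}^{p-1}\kappa(jx,x)=0,\\
\kappa(x,y)+\kappa(x+y,z)=\kappa(y,z)+\kappa(x,y+z)
\end{gather*}
hold with $\delta g$ in place of $\kappa$. Each has at most $\max(4,p)$ terms, so they hold for $\kappa$ too. They say that the operation
\[(x,T)+(y,T')=(x+y,\,T+T'+\kappa(x,y))\]
makes $G\times\T(C)$ an abelian group annihilated by $p$, that is, a vector space. Its projection to $G$ is linear and surjective, so it has a linear section $x\mapsto(x,e(x))$. Linearity of the section means that $\delta e=\kappa$.

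Put $h=g-e$. Then $\delta h=\delta g-\pi\circ\delta g$, which gives (i). Since $e(x)\in\T(C)$ has small width, (ii) holds as well. This proves Proposition~\ref{onestep}.\qed

\subsection{Induction over slices}

\begin{proof}[Proof of Theorem~\ref{stability}]
List the subsets of $[k-1]$ in order of non-decreasing size as $I_0=\emptyset,I_1,\dots,I_\ell=[k-1]$. Define seminorms on $\M$ by
\[\|T\|_j=\max_{0\le i\le j}\ \max_{v\in G_{I_i}}\ar T_v,\]
so that $\|T\|_0=\ar T$. We construct maps $h_j:G\to\M$ such that $\|\delta h_j(x,y)\|_j\le r^{O(1)}$ and $\ar(h_j(x)-f(x))\le r^{O(1)}$ for all $x,y$. Start with $h_0=f$.

Suppose that $h_{j-1}$ has been constructed, with $\|\delta h_{j-1}(x,y)\|_{j-1}\le s$, where $2\le s\le r^{O(1)}$. Put $I=I_j$, and let $W$ be the space of multilinear forms on $G_{[k]\setminus I}$, with analytic rank as its seminorm. Identify $\M$ with $\T$ by $T(v)=T_v$.

Let $T$ be a value of $\delta h_{j-1}$, let $i\in I$ and let $u\in G_{I\setminus\{i\}}$. The set $I\setminus\{i\}$ precedes $I$ in our list, so
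\[\E_{v\in G_i}p^{-|T(u,v)|}=\bias T_u\ge p^{-s}.\]
Hence $|T(u,v)|\le s+1$ with probability at least $p^{-s}-p^{-s-1}\ge p^{-s-1}$. Thus $T$ is $(s+1)$-thin. Let $h_j$ be the map obtained from $h_{j-1}$ by Proposition~\ref{onestep}. By (i), the slices of $\delta h_j(x,y)$ at points of $G_I$ have analytic rank at most $r^{O(1)}$.

It remains to check that the earlier slices stay under control. An element $P\in\T$ of width $d$ is a sum of $d$ products $\beta(y_I)\gamma(y_{[k]\setminus I})$. If $J$ precedes $I$, then $I\not\subseteq J$ and $k\notin J$. So after the variables in $J$ are fixed, both factors still have a free variable. Lemma~\ref{lovett} gives $\|P\|_{j-1}\le d$. By (ii), it follows that $\|h_j(x)-h_{j-1}(x)\|_{j-1}\le r^{O(1)}$ for all $x$. This implies both of the required bounds for $h_j$.

Finally, the slices of $\delta h_\ell(x,y)$ at points of $G_{[k-1]}$ are linear forms of finite analytic rank, and so they vanish. Therefore $L=h_\ell$ is additive, and hence linear.
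\end{proof}

\section{Putting everything together}\label{final}

In this section a quantity is \emph{large} if it is at least $\exp(-\log^{O(1)}(2c^{-1}))$, and a set is \emph{dense} if its density is large.

\subsection{Freiman multihomomorphisms}

The deduction below follows the preliminary and final steps of~\cite{MilUk}.

\begin{proof}[Proof of Theorem~\ref{multihom}]
By the Cauchy--Schwarz inequality, a subset of a vector space $G$ of density $\alpha$ contains at least $\alpha^4|G|^3$ additive quadruples. So the case of one variable follows from Theorem~\ref{pfr}. Assume the result for at most $k$ variables, and let $\phi:A\to H$ be a Freiman multihomomorphism, where $A\subseteq G\times G_{[k]}$ has density $c$.

\medskip\noindent\textbf{The top order part.} Apply the inductive hypothesis to each fibre of $A$ over $G$ of density at least $c/2$. We obtain a dense set $X\subseteq G$ and, for each $x\in X$, a dense subset $A_x$ of the fibre over $x$ on which $\phi(x,\cdot)$ agrees with a multiaffine map $\psi_x:G_{[k]}\to H$. Count additive quadruples in the sets $\{x\in X:y\in A_x\}$ and average over $y$. By convexity, for a dense set of additive quadruples in $X$, the set $A_{x_1}\cap\dots\cap A_{x_4}$ is dense. On this intersection $\psi_{x_1}+\psi_{x_2}-\psi_{x_3}-\psi_{x_4}$ vanishes. By Lemma~\ref{lovett}(i), its multilinear part also vanishes on a dense set.

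Identify multilinear maps $T:G_{[k]}\to H$ with multilinear forms on $G_{[k]}\times H^*$, so that $\bias T=\PP(T=0)$. Proposition~\ref{completion} applies to $x\mapsto\psi_x^{\ml}$ with $r=\log^{O(1)}(2c^{-1})$. Following it by Theorem~\ref{stability}, we find a dense set $X'\subseteq X$ and multilinear maps $\Theta_x:G_{[k]}\to H$, depending affinely on $x\in G$, such that $e_x=\psi^{\ml}_x-\Theta_x$ vanishes on a dense set for each $x\in X'$. Since $(x,y)\mapsto\Theta_x(y)$ is multiaffine, it suffices to prove the theorem for the Freiman multihomomorphism $\phi'(x,y)=\phi(x,y)-\Theta_x(y)$.

\medskip\noindent\textbf{The remaining parts.} By averaging, there is $b\in G_{[k]}$ for which the set
\[A'=\{(x,y):x\in X',\ y\in A_x,\ e_x(y-b)=0\}\]
is dense. On $A'$ we have $\phi'(x,y)=\psi_x(y)-\Theta_x(y)-e_x(y-b)$. For fixed $x$, the right-hand side is multiaffine in $y$ and has multilinear part zero. Apply~\eqref{gcs} to the indicator function of each fibre of $A'$ over $G$, and average. This gives $z\in G_{[k]}$ for which
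\[A''=\{(x,y):(x,y_J,z_{J^c})\in A'\text{ for all }J\subseteq[k]\}\]
is dense. By~\eqref{corners}, on $A''$ we have
\begin{equation}\label{lower}
\phi'(x,y)=-\sum_{J\subsetneq[k]}(-1)^{k-|J|}\phi'(x,y_J,z_{J^c}).
\end{equation}

Treat the sets $J\subsetneq[k]$ one at a time. The points $(x,y_J)$ over which the fibre of $A''$ has at least half the average size form a dense set. On this set, $\phi'(x,y_J,z_{J^c})$ is a Freiman multihomomorphism in at most $k$ variables, so it agrees with a multiaffine map on a dense subset. Replace $A''$ by its part lying over that subset, which is again dense. At the end, every term on the right of~\eqref{lower} agrees with a multiaffine map on $A''$, and hence so does $\phi'$.
\end{proof}

\subsection{The inverse theorem}

The passage from Theorem~\ref{multihom} to Theorem~\ref{inverse} is known~\cite{GM}. We give a version that uses only analytic rank. Let $G=\F_p^n$ and $\widehat g(\xi)=\E_xg(x)\omega^{-\xi\cdot x}$. The first lemma is due to Gowers~\cite{Gow4}, and the second is the symmetry argument of Green and Tao~\cite{GT}.

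\begin{lemma}\label{quadruples}
Let $g:G\to\D$, $X\subseteq G$ and $\phi:X\to G$. If $\sum_{h\in X}|\widehat{\partial_hg}(\phi(h))|^2\ge\alpha|G|$ with $\alpha>0$, then $\phi$ respects at least $\alpha^4|G|^3$ additive quadruples in $X$.
\end{lemma}

\begin{proof}
Put $F_u(h)=1_X(h)\omega^{-\phi(h)\cdot u}$. Expanding the square and using Parseval's identity,
\[\alpha\le\E_u\E_{x,h}\partial_h\partial_ug(x)F_u(h)=\E_u\sum_\xi|\widehat{\partial_ug}(\xi)|^2\widehat{F_u}(-\xi)\le\E_u\max_\xi|\widehat{F_u}(\xi)|\le\E_u\|F_u\|_{\U^2}.\]
The number of respected quadruples is $|G|^3\E_u\|F_u\|_{\U^2}^4\ge\alpha^4|G|^3$.
\end{proof}

\begin{lemma}\label{symmetry}
If $\beta$ is a bilinear form on $G\times G$ and $b_1,b_2,b_3:G\to\D$, then
\[\Big|\E_{u,v}b_1(u)b_2(v)b_3(u+v)\omega^{\beta(u,v)}\Big|^8\le\E_{u,v}\omega^{\beta(u,v)-\beta(v,u)}.\]
\end{lemma}

\begin{proof}
Write the left-hand side as $\alpha^8$. By the Cauchy--Schwarz inequality,
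\[\alpha^2\le\E_{u,v,v'}b_2(v)\overline{b_2(v')}\,b_3(u+v)\overline{b_3(u+v')}\,\omega^{\beta(u,v-v')}.\]
Substitute $u=w-v-v'$. For fixed $w$, the summand is $\omega^{\beta(v,v')-\beta(v',v)}$ times a function of $v$ times a function of $v'$. Now apply~\eqref{gcs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inverse}]
We induct on $k$. The case $k=1$ is trivial, and $k=2$ follows from $\|f\|_{\U^2}^4\le\max_\xi|\widehat f(\xi)|^2$. Let $k\ge3$ and put $d=k-1<p$.

\medskip\noindent\textbf{Finding a multilinear form.} For a tuple $a$, let $\partial_a$ denote the composition of the $\partial_{a_i}$. Since $\|f\|_{\U^k}^{2^k}=\E_{a\in G^{d-1}}\|\partial_af\|_{\U^2}^4$, there are a dense set $A\subseteq G^{d-1}$ and a map $\phi:A\to G$ such that $|\widehat{\partial_af}(\phi(a))|$ is large for all $a\in A$. For each of the $d-1$ coordinate directions in turn, discard the fibres of $A$ in that direction which have less than half the average size. By Lemma~\ref{quadruples} and Theorem~\ref{pfr}, we can shrink every remaining fibre to a dense subset on which $\phi$ agrees with an affine map. After this, $A$ is still dense and $\phi$ is a Freiman multihomomorphism on it.

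Theorem~\ref{multihom} now gives a multiaffine $\Phi:G^{d-1}\to G$ for which $\eta=\E_a|\widehat{\partial_af}(\Phi(a))|^2$ is large. With $\Psi(a_1,\dots,a_d)=-\Phi(a_1,\dots,a_{d-1})\cdot a_d$, this reads
\begin{equation}\label{corr}
\E_{x\in G,\,a\in G^d}\partial_af(x)\,\omega^{\Psi(a)}=\eta.
\end{equation}
Put $T=\Psi^{\ml}$. For a permutation $\rho$ of $[d]$, let $T^\rho$ be $T$ with its variables permuted by $\rho$.

\medskip\noindent\textbf{Making it symmetric.} Let $\tau$ be the transposition of $i$ and $j$. Fix all variables in~\eqref{corr} except $u=a_i$ and $v=a_j$. The remaining average has the shape considered in Lemma~\ref{symmetry}, where $\beta$ is the part of $\Psi$ that is bilinear in $u,v$. By that lemma and convexity, $\E_a\omega^{\beta(u,v)-\beta(v,u)}\ge\eta^8$. The exponent here is a multiaffine function of $a\in G^d$ with multilinear part $T-T^\tau$. So $\bias(T-T^\tau)$ is large, by~\eqref{gcs}.

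Every permutation is a product of at most $d$ transpositions, and permuting variables preserves bias. By Lemma~\ref{lovett}(ii), $\bias(T-T^\rho)$ is therefore large for all $\rho$. As $d<p$, we may define the symmetric form $S=\frac1{d!}\sum_\rho T^\rho$, and the same lemma shows that $\bias(S-T)$ is large.

\medskip\noindent\textbf{Lowering the degree.} For every $a$ we have $\bias(S-T)=\E_{z\in G^d}\omega^{(S-T)(a-z)}$. Multiply~\eqref{corr} by this quantity. The function $a\mapsto\Psi(a)+(S-T)(a-z)$ is multiaffine with multilinear part $S$. Fixing suitable $x$ and $z$, we find a lower order function $b$ on $G^d$ such that
\[\Big|\E_af(x+a_1+\dots+a_d)\,\omega^{S(a)}\,b(a)\Big|\]
is large. Put $Q(y)=S(y,\dots,y)/d!$. Then $Q(x+a_1+\dots+a_d)-S(a)$ is a sum of terms each of which omits some $a_i$. By~\eqref{gcs}, the function $a\mapsto(f\omega^Q)(x+a_1+\dots+a_d)$ has large box norm. This box norm equals $\|f\omega^Q\|_{\U^{k-1}}$. The inductive hypothesis gives a polynomial $g'$ of degree at most $k-2$ such that $|\E f\omega^{Q+g'}|$ is large, and $g=Q+g'$ is the required polynomial.
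\end{proof}

\end{document}
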